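\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{result}{Result}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Trp}{\operatorname{Tr}_{\parallel}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sh}{\hat S}
\newcommand{\Dp}{\Delta_{\parallel}}
\newcommand{\ldl}{\Lambda\partial_\Lambda}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{A Diffeomorphism Invariant Flow Equation,\\ Finite to All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Wilsonian flow equation can be written in many ways. For Yang-Mills theory this freedom has been used to keep gauge invariance manifest at every scale, with no gauge fixing. For gravity the same programme has been obstructed by the lack of a way to make the quantum corrections finite.

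In this paper we construct such an equation for Einstein gravity in any dimension $d\ge3$, alone or coupled to Yang-Mills fields with any compact gauge group. It contains no background metric, no ghosts and no regulator fields. Starting from a measure of the kind proposed by Falls, we cancel the divergent traces algebraically, and we choose a cutoff which falls like $\exp(-{\rm const}\,\ln^2p)$. We prove that all the remaining loop integrals converge absolutely and that the Ward identities hold exactly. We then prove that the equation has a quasilocal solution to all loop orders, which is unique once the local couplings of the effective field theory are given.

As a check we extract the one-loop logarithm. It is the standard heat kernel coefficient, and for pure Yang-Mills theory it gives the universal one-loop $\beta$ function.
\end{abstract}

\section{Introduction}

The exact renormalisation group (ERG) describes a quantum field theory by an action $S$ which depends on a cutoff $\Lambda$. As $\Lambda$ is lowered, modes are integrated out and $S$ changes so that the partition function does not \cite{wilson,pol}. A cutoff on momenta, however, is not respected by a local symmetry. The usual response is to fix the gauge, let the cutoff deform the Slavnov-Taylor identities, and restore them at the end. For Yang-Mills theory this has been carried through to all orders \cite{fhh,egk}. In gravity it also calls for a background metric \cite{reuter}.

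The other possibility is to keep the symmetry at every $\Lambda$, using the fact that an ERG step is a change of variables which we are largely free to choose \cite{latmor}. This route was opened by Morris \cite{morris}. With a regulator obtained by embedding $SU(N)$ in a spontaneously broken $SU(N|N)$ \cite{sunn}, Gatti's thesis \cite{gatti} and the related paper \cite{agm} gave a manifestly invariant flow, and computed its one-loop $\beta$ function at finite $N$. Finiteness of that flow equation was assumed rather than proved. A further assumption removed the diagrams in which the kernel is hit by its own functional derivative. The calculus was later taken to two loops \cite{twoloop}, and the explicit dependence of the $\beta$ function on the seed action was shown to cancel at every loop order \cite{rosten}.

Much less is known for gravity. Morris and Preston built a manifestly diffeomorphism invariant ERG at the classical level \cite{mp}, and noted that its quantum corrections would diverge. A gravitational analogue of $SU(N|N)$ was explored in \cite{km}. The closest work to ours is that of Falls \cite{falls}, who replaced the regulator fields by determinants in the measure and wrote a single flow equation for gauge theory and gravity. Mandric and Morris \cite{mm} showed that this equation is not completely regularised even for Yang-Mills theory at one loop: within its structure, the flow of the two-point vertex cannot be both transverse and fully regularised. Recently a diffeomorphism invariant flow for the effective action, as opposed to the Wilsonian action, has been proposed and applied to the Reuter fixed point \cite{pirg}. We know of no manifestly diffeomorphism invariant ERG which has been shown to be finite to all orders.

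Here we give one. It is eq.~(\ref{flow}) below, and it applies to gravity, to Yang-Mills theory with any compact group, and to the two together. We prove three things about it.
\begin{enumerate}
\item All its loop integrals converge absolutely, including those in which the kernel is differentiated, and it respects the Ward identities exactly.
\item It has a quasilocal, invariant solution to all loop orders and for all $\Lambda>0$. The only freedom in this solution is one local invariant functional at each loop order.
\item Its one-loop logarithm is the universal one.
\end{enumerate}
These are statements about formal power series in $\hbar$ and in the fields, with the full momentum dependence of every vertex retained.

The geometrical setting, the general form of the regulating action and determinants, the term in the flow which cancels the scale derivative of that action, and the on-shell method at one loop are taken from \cite{falls}. The induction on loops and legs follows \cite{pol,kks}. What we add is a kernel with two inverse Pauli-Villars operators, an exact reduction of the divergent traces to convergent ones, and a cutoff for which a simple power counting closes at all orders.

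The paper is arranged as follows. Section \ref{sec:reg} describes the theories and their regularisation. In section \ref{sec:flow} we write the flow equation and show that it is a total functional derivative. Section \ref{sec:fin} proves that it is finite and invariant, and section \ref{sec:sol} solves it. Section \ref{sec:one} contains the one-loop check and section \ref{sec:con} our conclusions.

\section{Regularising Gauge Theories and Gravity}\label{sec:reg}

\subsection{Fields and symmetries}\label{sec:fields}

We work in Euclidean signature and dimension $d\geq3$, with dimensionless bosonic fields $\phi$ and weight $\exp(-I/\hbar)$. The example to have in mind is
\begin{equation}\label{eym}
I=\int d^dx\,\sqrt g\,\Big(-R+\tfrac14F^a_{\mu\nu}F^{a\,\mu\nu}\Big),\qquad D_\mu=\partial_\mu+e\,[A_\mu,\,\cdot\,],
\end{equation}
where $\hbar=16\pi G_N$ and the square of the Yang-Mills coupling is $\hbar e^2$. The constant $e$ has the dimension of a momentum. We say that a local expression has \emph{degree} $j$ if it is a homogeneous polynomial of degree $j$ in the derivatives and $e$. Dropping $A$ gives pure gravity, and freezing the metric to be flat gives pure Yang-Mills theory.

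Only the following properties will be used. They are verified for (\ref{eym}) in appendix \ref{app}.
\begin{itemize}
\item[(a)] The gauge transformations, including diffeomorphisms, form a Lie algebra. They act as $\delta\phi=\Gamma\epsilon$, where $\Gamma$ is a local operator of degree one. The action $I$ is local, invariant and of degree two.
\item[(b)] There are invariant, nondegenerate, ultralocal metrics $\gamma=\la\cdot,\cdot\ra$ on variations of the fields and $\eta$ on gauge parameters. They may depend on $\phi$ and need not be positive.
\item[(c)] There is a constant configuration $\bar\phi$ at which $E=0$ and $\Delta=\Dp=-\partial^2$, where
\begin{equation}\label{laplace}
E=\nabla I,\qquad \Delta=\nabla E+\Gamma\Gamma^\dagger,\qquad \Dp=\Gamma^\dagger\Gamma .
\end{equation}
\end{itemize}
Throughout, $\nabla$ is the Levi-Civita connection of $\gamma$ on the space of fields, never a space-time derivative. It acts trivially on gauge parameters, and its curvature is $\cR$. Thus $\nabla I$ is a vector field on the space of fields, and $\nabla E$ is the operator $a\mapsto\nabla_aE$. We write $X(\cdot)$ for the derivative along $X$, and $\dagger$ for the adjoint with respect to $\gamma$ and $\eta$. Traces over field variations and over gauge parameters are $\Tr$ and $\Trp$.

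The gradient of an invariant functional $U$ is orthogonal to $\Gamma\epsilon$, and commutes with it when $\epsilon$ is field independent. Hence
\begin{equation}\label{noether}
\Gamma^\dagger\nabla U=0,\qquad (\nabla\nabla U)\,\Gamma\epsilon=\nabla_{\nabla U}(\Gamma\epsilon).
\end{equation}
A gauge parameter $\rho$ built covariantly from the fields varies as $(\Gamma\epsilon)(\rho)=[\rho,\epsilon]\equiv\ad_\rho\epsilon$. This fixes the sign of the bracket, which is a local bilinear operation.

\subsection{Covariantisation}\label{sec:cov}

All our objects are formal power series in $\phi-\bar\phi$. A tensor has some number $r$ of open \emph{slots}, each carrying a field index or a gauge parameter index. Its vertex with $n$ external fields is a function of $r+n$ momenta which sum to zero. Field independent terms in functionals are dropped. The configuration $\bar\phi$ is only the point about which we expand, and it will not appear in the flow equation.

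For a smooth function $F$ on $[0,\infty)$ we write
\[
F_\Delta=F(\Delta/\Lambda^2),\qquad F_\parallel=F(\Dp/\Lambda^2).
\]
To define these, set $\Lambda=1$ and $\Delta=-\partial^2+\mathcal U$. The term in $F_\Delta$ with $j$ factors of $\mathcal U$ is
\begin{equation}\label{dd}
\mathcal U(k_0,k_1)\cdots\mathcal U(k_{j-1},k_j)\int_{t_i\ge0}d^{j+1}t\;\delta\Big(1-\sum_it_i\Big)\,F^{(j)}\Big(\sum_it_ik_i^2\Big).
\end{equation}
The integral is the divided difference of $F$ at $k_0^2,\dots,k_j^2$. By (c), $\mathcal U$ contains at least one field, so each vertex is a finite sum. For polynomial $F$, (\ref{dd}) is the ordinary expansion. For general $F$ and given momenta, it depends on finitely many derivatives of $F$ at finitely many points. By polynomial interpolation, therefore, $F_\Delta$ is covariant and self-adjoint, and $F\mapsto F_\Delta$ respects products.

\subsection{Higher derivatives and Pauli-Villars determinants}

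Covariant higher derivatives leave one-loop divergences behind. Slavnov cancelled these with Pauli-Villars determinants \cite{slavnov}, which were later understood as a volume element on the space of orbits \cite{af,falls}. We use this structure with the functions
\begin{equation}\label{u}
u(z)=\exp\big[3\ln^2(1+z)\big],\qquad y=zu,\qquad w=z^2u .
\end{equation}
The reason for this choice will be seen in section \ref{sec:count}. Define
\begin{equation}\label{seed}
W=\frac1{2\Lambda^4}\la E,u_\Delta E\ra,\qquad \cE=\nabla W,\qquad H=\nabla\cE,\qquad \sh=I+\tfrac12\Lambda^2\la\cE,\cE\ra .
\end{equation}
The Wilsonian action will be $S=\sh+V$. Next define
\begin{equation}\label{PV}
Y=\Lambda^{-2}y_\parallel,\quad Z=Y\Gamma^\dagger,\quad P=1+H+\Gamma Z,\quad B=1+Z\Gamma=1+w_\parallel,\quad G=P^{-1}.
\end{equation}
At $\bar\phi$, property (c) shows that $H$ is $w(p^2/\Lambda^2)$ times the transverse projector, and $\Gamma Z$ is the same function times the longitudinal projector. So $P$ and $B$ both reduce to $1+w(p^2/\Lambda^2)$, and can be inverted as power series. Both are self-adjoint.

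The measure is the Riemannian volume of $\gamma$, multiplied by
\begin{equation}\label{M}
M=\frac{\det(\Lambda P)}{\det B\;\det(\Lambda^4\eta\,c_\parallel)^{1/2}},\qquad c(z)=\exp\int_0^z\frac{y(z')\,dz'}{1+w(z')} .
\end{equation}
At large momenta $\det P$ acts as the Jacobian of $\phi\mapsto\cE$, in which variable the regulating action is Gaussian, as in a Nicolai map \cite{nicolai}. The factor $M$ diverges by itself, and it will not occur in the final equation.

We need one identity. Put $\cN=H\Gamma$. By (\ref{noether}), $\cN\epsilon=\nabla_\cE(\Gamma\epsilon)$, which is local and linear in $\cE$. From $P\Gamma=\Gamma B+\cN$ we obtain
\begin{equation}\label{inter}
G\Gamma=(\Gamma-G\cN)B^{-1},\qquad \Gamma^\dagger G=B^{-1}(\Gamma^\dagger-\cN^\dagger G).
\end{equation}

\section{The Flow Equation}\label{sec:flow}

\subsection{Necessary properties}

We adopt the requirements of \cite{gatti,agm}. The flow must be invariant under the local symmetry. It must be quasilocal, meaning that all its vertices are smooth at zero momentum. Its right hand side must be ultraviolet finite, with $\Lambda$ as the only cutoff. Finally, the flow of the Boltzmann measure must be a total functional derivative.

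\subsection{A manifestly diffeomorphism invariant ERG}

A dot stands for $\ldl$. We introduce
\begin{equation}\label{fns}
b=2zw'-w,\qquad \kappa=\frac{2wb\,(1+w)^2}{(z+w^2)^2},\qquad \sigma=\frac{b\,(w-z)}{z\,(z+w^2)} .
\end{equation}
Since $w$ and $b$ are divisible by $z^2$, the functions $\kappa$ and $\sigma$ are smooth at $z=0$. Since $u'/u$ and its derivatives are bounded, $\kappa$, $\sigma$ and their derivatives grow at most polynomially. The change of variables which generates the flow is
\begin{equation}\label{Psi}
\Psi=G\,(\zeta-\dot\cE-\cE),\qquad \zeta=\Lambda^{-2}\Big(\sigma_\Delta E-\tfrac12\kappa_\Delta G\,\nabla V\Big).
\end{equation}
Thus $\Psi=\psi-\frac12K\nabla V$, where $\psi$ is independent of $V$ and the kernel is
\begin{equation}\label{K}
K=\Lambda^{-2}\,G\kappa_\Delta G .
\end{equation}
At $\bar\phi$ this is $\ldl(p^2+\Lambda^2w^2)^{-1}$, the scale derivative of the transverse propagator of $\sh$.

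For a vector $X$, let
\[
\Omega_Xa=(\nabla_XZ)a-(\nabla_aZ)X,\qquad \theta_X=\eta^{-1}X(\eta).
\]
The flow equation is
\begin{equation}\label{flow}
\boxed{\;\dot V=-a_0[V]+\hbar\,a_1[V]\;}
\end{equation}
with
\begin{align}
a_0[V]&=\Lambda^2\la\zeta,\cE\ra+\la\Psi,\nabla V+E-\Lambda^2\cE\ra,\label{a0}\\
a_1[V]&=\Tr\,G\,\nabla\zeta+\Tr\,G\,T-\Trp B^{-1}T_\parallel .\label{a1}
\end{align}
The two operators here are
\begin{align}
T&=1+\cR(\Psi,\cdot)\,\cE-(\nabla_{\!\cdot}\,\Gamma)\,Z\Psi-(\nabla_\Psi\Gamma)\,YB^{-1}\cN^\dagger,\label{T}\\
T_\parallel&=2+\ad_{Z\Psi}+\tfrac12\theta_\Psi+(\Omega_\Psi+Z+\dot Z)\,G\cN,\label{Tp}
\end{align}
where a centred dot marks the place of the vector on which $T$ acts. The right hand side of (\ref{flow}) contains Polchinski's terms $\frac12\la\nabla V,K\nabla V\ra-\frac\hbar2\Tr K\nabla\nabla V$. All other terms are at most linear in $V$.

\subsection{Invariance of the partition function}\label{sec:exact}

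We now show that, for invariant $V$, eq.~(\ref{flow}) is the total derivative equation
\begin{equation}\label{total}
\ldl\big(M\exp(-S/\hbar)\big)+\dv\big(M\exp(-S/\hbar)\,\Psi\big)=0,\qquad \dv X\equiv\Tr\nabla X .
\end{equation}
Written out, this says
\begin{equation}\label{total2}
\dot S+\la\Psi,\nabla S\ra=\hbar\,\big[\,\ldl\ln M+\Psi(\ln M)+\dv\Psi\,\big].
\end{equation}

Consider first the left hand side. Since $\Gamma^\dagger\cE=0$ we have $H\cE=(P-1)\cE$. Therefore
\begin{equation}\label{GS}
G\nabla\sh=\Lambda^2\cE+G(E-\Lambda^2\cE),\qquad \ldl\sh=\Lambda^2\la\cE,\dot\cE+\cE\ra .
\end{equation}
On substituting (\ref{Psi}), the terms $\pm\Lambda^2\la\cE,\dot\cE+\cE\ra$ cancel and we are left with $\dot V+a_0[V]$.

For the right hand side, let $X=G\chi$ be any invariant vector field. Differentiating $G$ gives
\[
\dv X+X(\ln\det P)=\Tr G\,\nabla\chi+\Tr G\,\mathcal A_X,\qquad \mathcal A_Xa=(\nabla_XP)a-(\nabla_aP)X .
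\]
Because $H=\nabla\cE$, its contribution to $\mathcal A_X$ is a commutator of covariant derivatives, and
\begin{equation}\label{AX}
\mathcal A_Xa=\cR(X,a)\cE-(\nabla_a\Gamma)ZX+(\nabla_X\Gamma)Za+\Gamma\,\Omega_Xa .
\end{equation}
The last two terms give divergent traces, which we treat in turn.

The object $\Omega$ is the exterior derivative of the one-form $Z$. Since $X$ commutes with $\Gamma\epsilon$, Cartan's formula gives
\[
\Omega_X\Gamma\epsilon=X(Z\Gamma\epsilon)-(\Gamma\epsilon)(ZX)=X(B)\,\epsilon-\ad_{ZX}\epsilon .
\]
With (\ref{inter}) it follows that
\begin{equation}\label{step1}
\Tr G\,\Gamma\Omega_X=X(\ln\det B)-\Trp B^{-1}\big(\ad_{ZX}+\Omega_XG\cN\big).
\end{equation}

For the third term of (\ref{AX}), the second form of (\ref{inter}) gives
\begin{equation}\label{step2}
\Tr G(\nabla_X\Gamma)Z=\Trp YB^{-1}\Gamma^\dagger\nabla_X\Gamma-\Tr G(\nabla_X\Gamma)YB^{-1}\cN^\dagger .
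\end{equation}
On the other hand $X(\Dp)=(\nabla_X\Gamma)^\dagger\Gamma+\Gamma^\dagger\nabla_X\Gamma-\theta_X\Dp$. Using $c'/c=y/(1+w)$ and $\Dp YB^{-1}=1-B^{-1}$, we find
\begin{equation}\label{step3}
\tfrac12X\big(\ln\det\eta\,c_\parallel\big)=\Trp YB^{-1}\Gamma^\dagger\nabla_X\Gamma+\tfrac12\Trp B^{-1}\theta_X .
\end{equation}
The first terms on the right of (\ref{step1}) and (\ref{step2}) are thus cancelled by the denominator of $M$, and
\begin{align}
\dv X+X(\ln M)={}&\Tr G\,\nabla\chi+\Tr G\big[\cR(X,\cdot)\cE-(\nabla_{\!\cdot}\,\Gamma)ZX-(\nabla_X\Gamma)YB^{-1}\cN^\dagger\big]\nonumber\\
&-\Trp B^{-1}\big[\ad_{ZX}+\tfrac12\theta_X+\Omega_XG\cN\big].\label{divM}
\end{align}

Now take $X=\Psi$, so that $\nabla\chi=\nabla\zeta-\dot H-H$. The explicit scale dependence of $M$ gives
\[
\ldl\ln M=\Tr1+\Tr G(\dot H+\Gamma\dot Z)-\Trp B^{-1}\dot B-\Trp(1+B^{-1}).
\]
The terms in $\dot H$ cancel. For the rest we use $1-GH=G+G\Gamma Z$ and, again by (\ref{inter}),
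\[
\Tr G\Gamma(Z+\dot Z)=\Trp\big(1-B^{-1}+B^{-1}\dot B\big)-\Trp B^{-1}(Z+\dot Z)G\cN .
\]
Hence
\begin{equation}\label{explicit}
\ldl\ln M-\Tr G(\dot H+H)=\Tr G-\Trp B^{-1}\big[2+(Z+\dot Z)G\cN\big].
\end{equation}
Together, (\ref{divM}) and (\ref{explicit}) show that the bracket in (\ref{total2}) is $a_1[V]$, as claimed.

The status of this identity should be made clear. We have used only that the trace is linear, cyclic and unchanged by taking adjoints, so the identity is exact when the space of fields is finite dimensional. In field theory the intermediate traces diverge, and cyclicity involves shifting a loop momentum. Eq.~(\ref{total}) is then to be read in a pre-regularisation which allows such shifts, such as dimensional regularisation. This is the usual formal sense in which a gauge invariant ERG preserves the partition function, and we claim no more.

Eq.~(\ref{flow}) itself needs no pre-regularisation. We take it as the definition of the flow, and none of the proofs below relies on $M$. There is no conflict with \cite{mm}, whose argument concerns the structure proposed in \cite{falls}. Our kernel is different, and the separately divergent traces of that structure are absent from (\ref{a1}).

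\section{Finiteness}\label{sec:fin}

\subsection{Power counting}\label{sec:count}

In this section we set $\Lambda=1$ and treat the coefficient of each power of $e$ separately. Let
\[
f(p)=\exp\ln^2(1+p^2),\qquad\text{so that}\quad u(p^2)=f(p)^3 .
\]
The function $f\ge1$ increases with $|p|$, faster than any polynomial. Yet rescaling its argument costs only a polynomial. Indeed $1+m^2p^2\le m^2(1+p^2)$ for $m\geq1$, so
\begin{equation}\label{double}
f(mp)\le\exp(4\ln^2m)\,(1+p^2)^{4\ln m}f(p).
\end{equation}
These two properties allow us to count powers of $f$ and ignore powers of momentum. An exponential cutoff would violate (\ref{double}). A power law would eventually be overtaken by the local terms of ever higher degree which gravity generates.

We say that a vertex is \emph{bounded by} a positive weight if it is smooth, and if it and each of its momentum derivatives is at most that weight times a polynomial in the momenta. The polynomial may depend on the vertex and on the derivative. Let the slots of a tensor carry momenta $k_i$, and the external fields momenta $p_j$. The tensor has \emph{type} $(\alpha_1,\dots,\alpha_r)$ if every vertex is bounded by
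\begin{equation}\label{type}
\prod_{i=1}^rf(k_i)^{\alpha_i}\prod_{j=1}^nf(p_j)^2 .
\end{equation}
For an operator the first slot is the output. A functional, for which $r=0$, is called \emph{soft} if it obeys (\ref{type}). Soft functionals are in particular quasilocal.

A tensor is \emph{tempered} if its vertices are bounded by $1$. It is \emph{hard} if they are bounded by $f(q_{\max})^3$, where $q_{\max}$ is the largest of all its momenta. Local tensors are tempered. These include $\Gamma$, $E$, the metrics, their Christoffel symbols and $\cR$. By (\ref{dd}), so are $\kappa_\Delta$, $\sigma_\Delta$ and $YB^{-1}$.

Every internal momentum in (\ref{dd}) is a partial sum of the momenta of the vertex, and so is at most a fixed multiple of $q_{\max}$. By (\ref{double}), $u_\Delta$, $y_\parallel$ and $w_\parallel$ are therefore hard. For the same reason, joining a hard tensor to a tempered one by a single line gives a hard tensor. Hence $\cE$, $H$, $P$, $B$, $Z$ and $\nabla Z$ are hard, and so are their scale derivatives.

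Four rules will be enough.

\medskip\noindent\textbf{Rule 1.} \emph{Let a tensor be tempered ($\lambda=0$) or hard ($\lambda=3$). It has type $(\alpha_1,\dots,\alpha_r)$ whenever any two entries of the list $\alpha_1,\dots,\alpha_r,2,2$ add up to at least $\lambda$.}

To see this, order all the momenta of a vertex as $|q_1|\ge|q_2|\ge\dots\ge|q_m|$, and call the corresponding exponents $s_1,\dots,s_m$. If $m=1$ then $q_1=0$ and there is nothing to prove. Otherwise momentum conservation gives $|q_1|\le(m-1)|q_2|$, so $f(q_1)$ and $f(q_2)$ agree up to a polynomial. At most one exponent is negative. If none of $s_3,\dots,s_m$ is negative, then (\ref{type}) is at least $f(q_1)^{s_1+s_2}\ge f(q_1)^\lambda$, up to a polynomial. If $s_j<0$ for some $j\geq3$, then $f(q_2)^{s_2}f(q_j)^{s_j}\ge f(q_2)^{s_2+s_j}\ge1$, while $s_1\ge\lambda$. In both cases (\ref{type}) dominates $f(q_{\max})^\lambda$.

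\medskip\noindent\textbf{Rule 2.} \emph{A slot of exponent $\alpha$ may be contracted with a slot of exponent $\beta$ of another tensor if $\alpha+\beta\le0$. The other exponents are unchanged. For exponents in $[-2,2]$, raising or lowering an index leaves the type unchanged, and $\nabla$ adds a slot of exponent $2$.}

In a contraction of two different tensors there is no integration, and the connecting line carries $f^{\alpha+\beta}\le1$. An ordinary functional derivative turns an external field into a slot. By rule 1, the metrics have type $(\alpha,-\alpha)$ and the Christoffel symbols have type $(\alpha,-\alpha,2)$.

\medskip\noindent\textbf{Rule 3.} \emph{Each of $G$, $B^{-1}$ and $(1+w_\Delta)^{-1}$ has both types $(-2,-1)$ and $(-1,-2)$.}

Write $P=P_0+P_+$, where $P_0=1+w(k^2)$ and $P_+$ contains at least one field. Then
\[
G=P_0^{-1}-P_0^{-1}P_+P_0^{-1}+P_0^{-1}P_+P_0^{-1}P_+P_0^{-1}-\cdots,
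\]
and $P_0^{-1}$ is bounded by $f^{-3}$. By rule 1, $P_+$ has type $(1,2)$. Each inner line then carries $f^{2-3+1}=1$, and the two ends carry $f^{-2}$ and $f^{-1}$. Giving $P_+$ the type $(2,1)$ exchanges the ends. The other two operators are treated in the same way.

\medskip\noindent\textbf{Rule 4.} \emph{If an operator $O$ has type $(1,1)$ or $(-1,2)$, its trace against any of the operators in rule 3 converges absolutely and is soft. Any further slots of $O$ keep their exponents.}

Let $O$ have type $(\alpha,\beta)$, and give $G$ the type $(-\beta,\beta-3)$. One of the two lines of the loop then has exponent $0$, and the other has exponent $\alpha+\beta-3\le-1$. Take the momentum $k$ of the latter as the integration variable. The integrand is bounded by $f(k)^{-1}\prod_jf(p_j)^2$. Since $f(k)^{-1}$ times any polynomial is integrable, the integral and all its derivatives converge and obey (\ref{type}).

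\subsection{Convergence and Ward identities}

Write $\delta_\epsilon$ for the variation along $\Gamma\epsilon$.

\begin{result}\label{r1}
If $V$ is soft, then all the loop integrals in $a_1[V]$ converge absolutely in $d$ dimensions, and $a_0[V]$ and $a_1[V]$ are soft. Moreover $\delta_\epsilon(a_i[V])$ is the derivative of $a_i$ at $V$ in the direction $\delta_\epsilon V$. In particular $a_0[V]$ and $a_1[V]$ are invariant if $V$ is.
\end{result}

We begin with the vector fields. By rule 1, $E$ and $\sigma_\Delta E$ have type $-2$, while $\cE$ and $\dot\cE$ have type $1$. By rule 2, $\nabla V$ has type $2$. Giving $G$ the type $(-1,-2)$ and $\kappa_\Delta$ the type $(-1,1)$, we see that $\zeta$ has type $-1$. The bracket in $\Psi=G(\zeta-\dot\cE-\cE)$ therefore has type $1$. Giving this $G$ the type $(-2,-1)$ shows that $\Psi$ has type $-2$. Every contraction in (\ref{a0}) is now allowed by rule 2, so $a_0$ is soft.

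Next, $\nabla\zeta$ has type $(-1,2)$. Rule 4 then disposes of the first trace in (\ref{a1}). This trace includes the terms in which the derivative hits $G$ or $\kappa_\Delta$ inside $\zeta$.

It remains to show that $T$ and $T_\parallel$ have type $(1,1)$. We go through their terms.
\begin{itemize}
\item The constants are tempered.
\item The hard operator $Z$ has type $(1,2)$, so $Z\Psi$ has type $1$, like $\cE$. Each of $\cN$, $(\nabla_{\!\cdot}\,\Gamma)Z\Psi$ and $\ad_{Z\Psi}$ is a local tensor with one such object inserted. Rule 1 lets us give that slot the exponent $-1$ and the two operator slots the exponents $(1,1)$.
\item The same holds for $\cR(\Psi,\cdot)\cE$ and $\theta_\Psi$, where the slot containing $\Psi$ is given exponent $2$.
\item The operators $\nabla_\Psi\Gamma$ and $YB^{-1}$ both have type $(1,-1)$. Their product with $\cN^\dagger$ has type $(1,1)$.
\item The hard tensor $\Omega$ has type $(1,2,2)$, so $\Omega_\Psi+Z+\dot Z$ has type $(1,2)$. Multiplying by $G$, of type $(-2,-1)$, and by $\cN$ gives type $(1,1)$.
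\end{itemize}
By rule 4, $a_1$ converges and is soft.

For the Ward identities, treat $\epsilon$ as one more external field. Then $\Gamma\epsilon$ is tempered and $\delta_\epsilon V$ is soft. Apart from $V$, every ingredient of (\ref{flow}) is covariant, and $\nabla$ and the contractions preserve covariance. So $a_0$ changes only through $\delta_\epsilon V$. An operator $O$ under one of the three traces changes through $\delta_\epsilon V$, and also by a commutator $[\ell_\epsilon,O]$. Here $\ell_\epsilon$ is the local operator by which $\epsilon$ acts on vectors or on parameters. As $\ell_\epsilon$ is tempered, inserting it in the loop does not affect the estimate of rule 4. The traces of $\ell_\epsilon O$ and $O\ell_\epsilon$ are thus absolutely convergent integrals which differ by a shift of the loop momentum, and so they are equal. This completes the proof of result \ref{r1}.

\section{Solution to All Orders}\label{sec:sol}

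\subsection{Expansion in the equations of motion}\label{sec:eom}

Expanding $a_0$ in powers of $V$, we can write the flow as
\begin{equation}\label{flow2}
\dot V=\Sigma+\la\nabla V,\cD\ra+\tfrac12\la\nabla V,K\nabla V\ra+\hbar\,a_1[V],
\end{equation}
where
\begin{equation}\label{SD}
\begin{aligned}
\Sigma&=-\la\sigma_\Delta E,\cE\ra-\la\psi,E-\Lambda^2\cE\ra,\\
\cD&=\frac1{2\Lambda^2}\,G\kappa_\Delta\big[\Lambda^2\cE+G(E-\Lambda^2\cE)\big]-\psi .
\end{aligned}
\end{equation}
We first show that the leading terms of $\Sigma$ and $\cD$ vanish.

Let $O(E^j)$ denote a tensor obtained by inserting $E$ in $j$ slots of a covariant tensor, those slots having exponent $2$. Since $E$ has type $-2$, they behave just like external fields. Since $\nabla E$ is tempered, the derivative of an $O(E^j)$ term is $O(E^{j-1})$.

By (\ref{noether}), $\Delta\Gamma-\Gamma\Dp=\nabla_E(\Gamma\,\cdot)$, which is local and $O(E)$. Now
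\[
\begin{pmatrix}1&-\Gamma\\0&1\end{pmatrix}\begin{pmatrix}\Delta&0\\0&\Dp\end{pmatrix}\begin{pmatrix}1&\Gamma\\0&1\end{pmatrix}=\begin{pmatrix}\Delta&\Delta\Gamma-\Gamma\Dp\\0&\Dp\end{pmatrix}.
\]
Applying $F$ to both sides through (\ref{dd}), and comparing the off-diagonal blocks, gives
\begin{equation}\label{inter2}
F_\Delta\Gamma=\Gamma F_\parallel+O(E).
\end{equation}
The remainder is hard or tempered according as $F_\Delta$ is. The adjoint of (\ref{inter2}) and $\Gamma^\dagger E=0$ give $\Gamma^\dagger u_\Delta E=O(E^2)$. Using $\nabla E=\Delta-\Gamma\Gamma^\dagger$ in (\ref{seed}), we then find
\begin{equation}\label{lead}
\begin{aligned}
\cE&=\Lambda^{-2}y_\Delta E+O(E^2),& \dot\cE+\cE&=-\Lambda^{-2}(b/z)_\Delta E+O(E^2),\\
P&=1+w_\Delta+O(E),& G&=(1+w_\Delta)^{-1}+O(E).
\end{aligned}
\end{equation}
The first three remainders are hard. The last is $-G(P-1-w_\Delta)(1+w_\Delta)^{-1}$, which has the same types as $G$. So all the estimates of section \ref{sec:fin} apply to the remainders as well.

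From (\ref{Psi}) and (\ref{lead}),
\[
\psi=\Lambda^{-2}\tau_\Delta E+O(E^2),\qquad \tau=\frac{\sigma+b/z}{1+w}=\frac{bw}{z(z+w^2)} .
\]
The functions (\ref{fns}) obey
\[
\sigma y+(1-y)\,\tau=0,\qquad \frac{\kappa}{2(1+w)}\Big(y+\frac{1-y}{1+w}\Big)=\tau .
\]
Substituting in (\ref{SD}), we conclude that
\begin{equation}\label{small}
\Sigma=O(E^3),\qquad \cD=O(E^2).
\end{equation}
In particular $\Sigma$ begins at cubic order in $\phi-\bar\phi$, and $\cD$ at quadratic order.

\subsection{The loop expansion}

Expand $V=\sum_{l\ge0}\hbar^lV_l$, and let $V_{l,n}$ be the $n$-point vertex of $V_l$. Since $\hbar$ has mass dimension $2-d$, this vertex has dimension
\[
D_l=2+l(d-2).
\]
We look for a solution which is self-similar up to logarithms. With $L=\ln(\Lambda/\mu)$ and $q=(p_1,\dots,p_n,e)$, this means
\begin{equation}\label{ansatz}
V_{l,n}(q;\Lambda)=\Lambda^{D_l}\sum_rL^r\,v_{l,n,r}(q/\Lambda).
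\end{equation}
The sum is finite, and each $v_{l,n,r}$ is a polynomial in its last argument with soft coefficients. We require $V_0$ to begin at cubic order in $\phi-\bar\phi$. Let $C_l$ be the part of $V_l$ which multiplies $L^0$ and has total degree $D_l$ in the Taylor expansion in $q$. It is a local functional, independent of $\Lambda$.

\begin{result}\label{r2}
Let $C_0=0$, and let $C_1,C_2,\dots$ be any invariant local functionals of degrees $D_1,D_2,\dots$. Then (\ref{flow}) has exactly one solution of the form (\ref{ansatz}) with these $C_l$. This solution is invariant under all the gauge transformations, including diffeomorphisms.
\end{result}

By (\ref{small}), the equations for $V_{0,1}$ and $V_{0,2}$ are satisfied when both vanish, and $\cD+K\nabla V_0$ begins at quadratic order. The right hand side of (\ref{flow2}) for $V_{l,n}$ therefore involves only
\begin{equation}\label{tri}
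V_{l,m}\ \text{with}\ m<n,\qquad V_{l',m}\ \text{with}\ l'<l\ \text{and}\ m\le n+2 .
\end{equation}
This remains so when one-point vertices are generated at $l\ge1$, as they are by the cosmological term. They carry zero momentum, where all our kernels are smooth. We may thus use induction on $2l+n$, and on $l$ at fixed $2l+n$.

\emph{Existence.} Suppose that the earlier vertices have the form (\ref{ansatz}). By result \ref{r1} and dimensional analysis, the equation for $V_{l,n}$ is
\[
\dot V_{l,n}=\Lambda^{D_l}\sum_rL^r\,h_r(q/\Lambda),
\]
with finitely many known soft functions $h_r$. Taylor's theorem gives
\[
h_r(q)=(\text{polynomial of degree}\le D_l)+\sum_{|\alpha|=D_l+1}q^\alpha\,h_{r,\alpha}(q),
\]
where $\alpha$ is a multi-index. Each $h_{r,\alpha}(q)$ is a weighted average of a derivative of $h_r$ over the points $sq$ with $0\le s\le1$. It is soft, because $f$ is increasing.

The remainder terms are integrated from $\Lambda=\infty$. They contribute
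\begin{equation}\label{rem}
-\frac1\Lambda\sum_{r,\alpha}q^\alpha\int_0^1dt\,(L-\ln t)^r\,h_{r,\alpha}(tq/\Lambda)
\end{equation}
to $V_{l,n}$. The integral converges, and (\ref{rem}) has the form (\ref{ansatz}), again because $f$ is increasing.

A term of degree $j<D_l$ in the polynomial comes with a factor $\Lambda^{D_l-j}L^r$. It has a primitive in $\ln\Lambda$ equal to $\Lambda^{D_l-j}$ times a polynomial in $L$. A term of degree $D_l$ comes with a factor $L^r$, whose primitive is $L^{r+1}/(r+1)$. Adding these primitives, (\ref{rem}), and the $n$-point vertex of $C_l$, we obtain $V_{l,n}$.

\emph{Uniqueness.} The difference $v(q)$ of two solutions at this step is independent of $\Lambda$ and has the form (\ref{ansatz}). Rescaling $q$ and $\Lambda$ together shows that $v(sq)$ is $s^{D_l}$ times a polynomial in $\ln s$. Smoothness at $s=0$ forbids the logarithms. So $v$ is smooth and homogeneous of degree $D_l$, and is therefore a polynomial of that degree. It vanishes because the two solutions have the same $C_l$.

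\emph{Invariance.} Put $U=\delta_\epsilon V$. By result \ref{r1}, $U$ obeys the linearisation of (\ref{flow2}) about $V$. This equation is homogeneous and has the same triangular structure (\ref{tri}), where $n\geq0$ now counts the fields other than $\epsilon$. The vertices $U_{l,n}$ have the form (\ref{ansatz}) with dimension $D_l+1$. Suppose that the earlier ones vanish. Then $\dot U_{l,n}=0$, and the argument just given shows that $U_{l,n}$ is a homogeneous polynomial of degree $D_l+1$. Since $\Gamma$ has degree one, this polynomial is a vertex of $\delta_\epsilon C_l$, which is zero. Hence $U=0$, and result \ref{r2} is proved.

No bare cutoff has been introduced at any stage. At fixed momenta, (\ref{rem}) vanishes as $\Lambda\to\infty$, and so does $\sh-I$. At each loop order the action thus approaches a local one, which plays the part of the bare action. For pure gravity the $C_l$ are integrals of curvature invariants with $D_l$ derivatives. They are the usual free couplings of the effective field theory. All terms of lower degree, such as $\hbar\Lambda^d\int\!\sqrt g$, are fixed by self-similarity.

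\subsection{Tree level vertices}

For the one-loop calculation we need to know that
\begin{equation}\label{tree}
V_0=O(E^3).
\end{equation}
Start from $V^{(0)}=0$, and iterate
\[
V^{(j+1)}=-\int_\Lambda^\infty\frac{d\Lambda'}{\Lambda'}\Big[\Sigma+\la\nabla V^{(j)},\cD\ra+\tfrac12\la\nabla V^{(j)},K\nabla V^{(j)}\ra\Big]_{\Lambda'} .
\]
If $V^{(j)}=O(E^3)$ then so is the integrand, by (\ref{small}). The vertices of $E$ have degree two and do not depend on $\Lambda$. The tensor which multiplies the three factors of $E$ therefore has vertices of the form $\Lambda'^{-4}h(q/\Lambda')$ with $h$ soft. Its integral converges, is covariant, and has the same form. Thus $V^{(j+1)}=O(E^3)$.

By (\ref{tri}), each vertex stops changing after finitely many iterations. The limit solves the tree level equation and has no Taylor terms of degree less than six. By uniqueness it is $V_0$, which proves (\ref{tree}).

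\section{The One-Loop Logarithm and the $\beta$ Function}\label{sec:one}

We now check that the flow integrates out the right modes. Let $A_d(\Delta)$ be the $t$-independent term in the small $t$ expansion of $\Tr\exp(-t\Delta)$. It is the part of degree $d$ in the derivative expansion of this trace.

\begin{result}\label{r3}
The part of $V_1$ of degree $d$ obeys
\begin{equation}\label{log}
\ldl V_1\big|_d=A_d(\Delta)-2A_d(\Dp)+O(E).
\end{equation}
\end{result}

The order $\hbar$ part of (\ref{flow2}) is
\[
\dot V_1=\la\nabla V_1,\cD+K\nabla V_0\ra+a_1[V_0].
\]
The first term is $O(E^2)$, by (\ref{small}) and (\ref{tree}). In the second, $\Psi$, $\cE$ and $\cN$ are all $O(E)$, so $T=1+O(E)$ and $T_\parallel=2+O(E)$. By (\ref{tree}) we also have
\[
\nabla\zeta=\Lambda^{-2}\sigma_\Delta(\Delta-\Gamma\Gamma^\dagger)+O(E).
\]
We replace $G$ by means of (\ref{lead}), and move $\Gamma$ around the trace by means of (\ref{inter2}). The traces of all the remainders converge by rule 4, with the slot containing $E$ left open. The result is
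\begin{equation}\label{onshell}
\dot V_1=\Tr\Big(\frac{1+z\sigma}{1+w}\Big)_{\!\Delta}-\Trp\Big(\frac{2+z\sigma}{1+w}\Big)_{\!\parallel}+O(E).
\end{equation}

Both functions decrease rapidly, together with their derivatives. For such functions, (\ref{dd}) shows that the part of $\Tr F_\Delta$ of degree $d$ is a tempered distribution in $F$, supported on $z\ge0$. On $F=\exp(-tz)$ it takes the value $A_d(\Delta)$ for every $t>0$. By uniqueness of the Laplace transform it is $F(0)A_d(\Delta)$. The two functions in (\ref{onshell}) take the values $1$ and $2$ at the origin, and (\ref{log}) follows.

No trace of the cutoff remains in (\ref{log}), apart from the terms $O(E)$, which can be removed by a field redefinition. On shell, $\Delta$ and $\Dp$ are the fluctuation and ghost operators of the background field method, in the gauge defined by $\Gamma^\dagger\delta\phi$. Eq.~(\ref{log}) is therefore the standard logarithmic divergence of $\frac12\Tr\ln\Delta-\Trp\ln\Dp$, whose on-shell values for gravity and for Einstein-Yang-Mills theory are known \cite{thv,dtv}. Here it has been obtained without fixing a gauge.

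Finally we specialise to pure Yang-Mills theory in $d=4$, with a simple group and $C_1=0$. For an operator $-D^2-\mathsf U$ in flat space one has \cite{vass}
\[
A_4=\frac1{(4\pi)^2}\int d^4x\;{\rm tr}\Big(\tfrac12\mathsf U^2+\tfrac1{12}[D_\mu,D_\nu][D_\mu,D_\nu]\Big).
\]
For $\Dp$ we have $\mathsf U=0$, and for $\Delta$ we have $\mathsf U_{\mu\nu}=2[D_\mu,D_\nu]$. The colour trace of $[D_\mu,D_\nu][D_\mu,D_\nu]$ is $-e^2C_AF^a_{\mu\nu}F^a_{\mu\nu}$, where $C_A$ is the adjoint Casimir. Therefore
\[
A_4(\Delta)-2A_4(\Dp)=\frac{e^2C_A}{(4\pi)^2}\Big(2-\frac13+\frac16\Big)\int d^4x\,F^a_{\mu\nu}F^a_{\mu\nu}=\frac{22}3\,\frac{e^2C_A}{(4\pi)^2}\;I .
\]
A covariant local vector field contains at least one derivative of a field strength. So the two-point vertex of an $O(E)$ term begins at order $p^4$, and cannot alter the coefficient of $I$. Rescaling $A$ shows that the one-loop two-point vertex is proportional to $e^2$, so its $p^2$ term has degree four and is given by (\ref{log}).

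Define the running coupling $g(\Lambda)$ by taking $e^2/g^2$ to be the coefficient of $I$ in $S/\hbar$. Then $\ldl(1/g^2)=\frac{22}{3}C_A/(4\pi)^2$ at one loop, that is
\begin{equation}
\ldl g=-\frac{11}3\,\frac{C_A}{(4\pi)^2}\,g^3+\cdots .
\end{equation}
For $C_A=N$ this is the result of \cite{gatti}.

\section{Conclusions}\label{sec:con}

We have written a Wilsonian flow equation which keeps diffeomorphism and gauge invariance manifest, and which involves only the physical fields. Its traces converge absolutely in any dimension $d\geq3$. We have solved it to all loop orders, found that the solution depends on exactly the local couplings expected of an effective field theory, and recovered the universal one-loop logarithm. The two assumptions made in \cite{gatti}, that the flow is finite and that the kernel is not hit by its own derivative, are not needed for this equation.

Two steps made this possible. The first was to cancel the divergent traces against the Pauli-Villars determinants exactly, before defining the flow. The second was a cutoff which grows faster than any power while obeying (\ref{double}). With it, neither the derivatives in the gauge generators nor the growing degree of the gravitational couplings affects convergence.

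The results have definite limits. They are perturbative, and say nothing about convergence of the series, asymptotic safety, or the limit $\Lambda\to0$. Gravity keeps its infinitely many couplings. The link with the functional integral is the formal one described in section \ref{sec:exact}. We have not included fermions, and we have not evaluated any two-loop coefficient. Since (\ref{flow}) defines all such coefficients by convergent integrals, the two-loop divergence of pure gravity \cite{gs} would be the natural next test.

\appendix
\section{Metrics and Generators for Einstein-Yang-Mills Theory}\label{app}

Write a variation of the fields as $\delta\phi=(h_{\mu\nu},a_\mu)$, and let $h$ be the trace of $h_{\mu\nu}$. Write a parameter as $\epsilon=(\xi^\mu,\omega)$, and put $\hat\omega=\omega+\xi^\mu A_\mu$. The generators are
\[
\Gamma\epsilon=\big(\mathcal L_\xi g_{\mu\nu},\ \mathcal L_\xi A_\mu+D_\mu\omega\big)=\big(\mathcal L_\xi g_{\mu\nu},\ \xi^\nu F_{\nu\mu}+D_\mu\hat\omega\big).
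\]
They have degree one, and they generate the semidirect product of diffeomorphisms and gauge transformations. This gives (a).

For the metrics we take
\begin{align*}
\la\delta\phi,\delta\phi\ra&=\int d^dx\sqrt g\,\Big(\tfrac12h_{\mu\nu}h^{\mu\nu}-\tfrac14h^2+a^a_\mu a^{a\,\mu}\Big),\\
\eta(\epsilon,\epsilon)&=\int d^dx\sqrt g\,\big(\xi_\mu\xi^\mu+\hat\omega^a\hat\omega^a\big),
\end{align*}
with an invariant positive inner product on the Lie algebra. The objects $h_{\mu\nu}$, $a_\mu$, $\xi^\mu$ and $\hat\omega$ all transform as tensors, so both metrics are invariant. They are nondegenerate for $d\ne2$. This gives (b).

At $\bar\phi=(\delta_{\mu\nu},0)$ the equations of motion hold, and
\[
\Gamma\epsilon=(\partial_\mu\xi_\nu+\partial_\nu\xi_\mu,\ \partial_\mu\omega),\qquad \Gamma^\dagger\delta\phi=-\big(\partial_\mu h_{\mu\nu}-\tfrac12\partial_\nu h,\ \partial_\mu a_\mu\big).
\]
Hence $\Gamma^\dagger\Gamma=-\partial^2$. The quadratic part of $I$ is the sum of the Fierz-Pauli and Maxwell actions,
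\[
\int d^dx\,\Big[\tfrac14(\partial_\lambda h_{\mu\nu})^2-\tfrac18(\partial_\lambda h)^2-\tfrac12\big(\partial_\mu h_{\mu\nu}-\tfrac12\partial_\nu h\big)^2+\tfrac12(\partial_\mu a_\nu)^2-\tfrac12(\partial_\mu a_\mu)^2\Big].
\]
This equals $\frac12\la\delta\phi,(-\partial^2-\Gamma\Gamma^\dagger)\delta\phi\ra$. Since $E$ vanishes at $\bar\phi$, the Christoffel symbols do not contribute to $\nabla E$ there. So $\Delta=-\partial^2$, which gives (c). Keeping only $(h_{\mu\nu},\xi)$, or only $(a_\mu,\omega)$, proves the same properties for pure gravity and for pure Yang-Mills theory.

\end{document}
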